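\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Tight bounds for the number of regions of deep maxout networks\\ and faces of lifted polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the maximum number of linear regions of a deep network of rank-$k$ maxout units, for every input dimension, depth, list of widths and rank, up to an absolute constant factor per unit. The answer is the value of an explicit dynamic program, and it covers residual and densely connected networks as well. The known upper bound is a product over the layers, and it has the right order when all layers are twice as wide as the input. We show that for narrower layers the truth can be close to its square root: for $L$ layers of even width $n$ on $n$ inputs the order in $k$ is $k^{n(L+1)/2}$ rather than $k^{nL}$. The proofs treat the regions of several layers at once as faces of a single polyhedron. They also give exponential improvements for every fixed rank $k\ge3$ and for ReLU networks, where the trivial factor $2$ per unit drops below $1.976$ at large width.
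\end{abstract}

\section{Introduction}

A feedforward network with piecewise linear activation functions cuts its input space into regions on which it is affine. The largest number of regions that an architecture can produce is a basic measure of its expressive power. We study this number for deep networks of maxout units \cite{maxout}, which return the largest of $k$ affine functions, and of rectified linear units (ReLUs), which return the larger of an affine function and zero.

The number of regions can grow exponentially with the depth, as was shown in \cite{PMB,MPCB} by composing maps that fold the input space; see also \cite{Tel,ABMM}. Upper bounds were developed in \cite{Raghu,Notes,STR,HvdG,Hinz,Hol} and are surveyed in \cite{survey}. They follow a common plan: fix a region of the first $l-1$ layers, bound the number of pieces into which layer $l$ can cut it, and multiply. For maxout units the optimal factor was found by Mont\'ufar, Ren and Zhang \cite{MRZ}, who solved the case of one layer exactly. They matched the order of the resulting \emph{product bound} with a construction in which the layers are twice as wide as the input, and they asked for finer bounds for deep networks. Product bounds for other activation functions are studied in \cite{GEU,SuLiu}, and the much smaller counts at random parameters in \cite{HR,TM}.

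Layers that are no wider than the input are common in applications, and for them the problem has been open even at the level of exponents. For $L$ layers of even width $n$ on $n$ inputs, the bounds of \cite{MRZ} are $\Omega(k^{nL/2})$ and $k^{nL}$. For ReLUs the lower bound of \cite{STR} is about $2^{2nL/3}$, whereas the upper bounds cited above are $2^{(1-o(1))nL}$ as $n\to\infty$. This is essentially the number of all on-off patterns.

Our main result (Theorem~\ref{thm:main}) closes the gap for maxout networks of all widths. Up to an absolute constant factor per unit, the maximum number of regions of a network of widths $n_1,\dots,n_L$ is
\[
\max\ \prod_{l=1}^L\binom{n_l}{j_l}k^{j_l},
\]
where $(j_1,\dots,j_L)$ runs over the outcomes of a simple game that we call a schedule. The estimate is uniform in all parameters. It gives the exact exponent of $k$ for every list of widths, in closed form when the widths and the input dimension are even (Proposition~\ref{prop:closed}). It also shows that the factor two in the construction of \cite{MRZ} is necessary, and that the product bound is not asymptotically sharp in general. We add two explicit bounds for small ranks. With a fixed number of inputs, the number of regions grows by a factor of at most $2\sqrt{k-1}$ per unit, however the units are connected (Theorem~\ref{thm:dense}). For ReLU networks of large constant width the factor is below $1.976$, for any number of inputs (Theorem~\ref{thm:relu}).

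The loss comes from the convexity of the units. If the output of each unit is made a variable bounded below by its features, the regions become faces of one polyhedron. The inequalities are those used for input convex networks in \cite{ICNN,HL}; the polytopes of such networks are studied in \cite{BCLS}. For weights of arbitrary sign the polyhedron no longer describes the function, but it still contains the regions among its faces. McMullen's Upper Bound Theorem \cite{McM} then halves the exponent. This alone is not tight, because of wide layers, bottlenecks and parity. We obtain the exact exponent by cutting the network into blocks in a way that depends on the region being counted. The matching construction adapts the zig-zag maps of \cite{MPCB,MRZ}, and resembles the deformed products of polygons in \cite{AZ}.

Section~\ref{sec:defs} introduces architectures, lifted polyhedra and schedules. Section~\ref{sec:main} states the results and proves the lower bounds. Section~\ref{sec:upper} proves the main upper bound, and Sections~\ref{sec:stanley} and~\ref{sec:relu} treat small ranks and ReLUs. Section~\ref{sec:outlook} lists what remains open.

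\section{Definitions and different perspectives}\label{sec:defs}

\subsection{Maxout networks}

Throughout, $k\ge2$ and $[k]=\{1,\dots,k\}$.

\begin{definition}[Standard networks]
A maxout unit of rank $k$ returns the maximum of $k$ affine functions, its \emph{features}. A ReLU is a unit of rank $2$ whose first feature is zero. The \emph{standard network} $\N$ with $n_0$ inputs and widths $n_1,\dots,n_L$ is the set of all maps $f_L\circ\dots\circ f_1$ in which every coordinate of $f_l\colon\RR^{n_{l-1}}\to\RR^{n_l}$ is a unit of rank $k$. The \emph{linear regions} of such a map are the connected components of the set of points near which it is affine. We write $N(\N)$ for their maximum number.
\end{definition}

It is useful to separate the number of units of a layer from the number of values that it passes on.

\begin{definition}[Architectures]
An \emph{architecture} is a list of integers $\A=(c_0;n_1,c_1;\dots;n_L,c_L)$ with $n_l\ge1$ and $c_l\ge c_L\ge0$ for all $l$, and $c_l\ge1$ for $0<l<L$. A network of architecture $\A$ computes, from an input $z_0=x\in\RR^{c_0}$,
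\[
t_{l,i}=\max_{a\in[k]}A_{l,i,a}(z_{l-1})\quad(i\in[n_l]),\qquad z_l=B_l(z_{l-1},t_l)\in\RR^{c_l},
\]
with arbitrary affine maps $A_{l,i,a}$ and $B_l$. We put $m_l=n_1+\dots+n_l$, $m=m_L$, and
\begin{equation}\label{eq:params}
\rho_l=\min_{q\le l}c_q,\qquad \delta_l=\min_{q\ge l}\,(c_q+m_q-m_l),\qquad \mu_l=\min\{n_l,\rho_{l-1}\},\qquad \mu=\sum_{l=1}^L\mu_l\le m .
\end{equation}
\end{definition}

Note that $\delta_L=c_L$ and $\delta_{l-1}=\min\{c_{l-1},\delta_l+n_l\}$. The last state $z_L$ only serves to impose equations, and for counting regions we take $c_L=0$. The \emph{standard architecture} has $c_0=n_0$ and $c_l=n_l$ for $0<l<L$. Residual networks have $c_0=\dots=c_{L-1}$. Every acyclic network with $m$ units is covered by the \emph{dense architecture}, which has $L=m$, $n_l=1$ and $c_l=c_0+l$ for $l<L$.

\subsection{Activation patterns}

\begin{definition}[Patterns]
A \emph{pattern} $\alpha$ selects one feature $\alpha_{l,i}$ of each unit. Replacing each maximum by the selected feature turns $z_l$ into an affine function $z_l^\alpha$ of $x$. The \emph{slacks} of $\alpha$ in layer $l$ are the affine functions
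\[
x\mapsto (A_{l,i,\alpha_{l,i}}-A_{l,i,a})(z^\alpha_{l-1}(x)),\qquad i\in[n_l],\ a\ne\alpha_{l,i}.
\]
The pattern is \emph{realized} if $z_L^\alpha$ is onto $\RR^{c_L}$ and vanishes at some point where all slacks are positive. We write $Z_k(\A)$ for the maximum number of patterns realized by a network of architecture $\A$.
\end{definition}

A realized pattern stays realized under small changes of the parameters. For $c_L=0$ we are counting activation regions, and for $c_L=c_0$ the regular solutions of $z_L(x)=0$.

\subsection{Lifted polyhedra}

Regard all $t_{l,i}$ as free variables, so that each $z_l$ is an affine function of $(x,t)\in\RR^{c_0+m}$. The \emph{lifted polyhedron} of the network is
\[
P=\{(x,t)\colon t_{l,i}\ge A_{l,i,a}(z_{l-1})\text{ for all }l,i,a\}.
\]
An input $x$, together with the values of the units at $x$, is a point of $P$, which we call the lift of $x$. The inequalities that hold with equality there are those of the maximal features. Hence distinct realized patterns give distinct nonempty faces of $P\cap\{z_L=0\}$.

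The Upper Bound Theorem \cite{McM}, \cite[Section~8.4]{Zie} states that among polytopes of a given dimension with at most $K$ facets, all face numbers are maximized by the polar of a cyclic polytope, which is simple. We need the following consequence.

\begin{lemma}\label{lem:faces}
A polyhedron defined by at most $Dk+1$ inequalities in an affine space of dimension $D\ge1$ has at most $30^Dk^{\lfloor D/2\rfloor}$ nonempty faces.
\end{lemma}

\begin{proof}
The case $D=1$ is clear, so let $D\ge2$. Intersecting with a large simplex loses no faces and gives a polytope of dimension $D'\le D$ with at most $K=2Dk$ facets. By the Upper Bound Theorem we may assume that it is simple. Put $j=\lfloor D'/2\rfloor$ and fix a generic height function. As in \cite{Seidel}, each vertex has at least $D'-j$ upward or at least $D'-j$ downward edges, so it is the lowest or the highest vertex of an intersection of $j$ facets. Thus there are at most $2\binom Kj$ vertices, each lying in $2^{D'}$ faces. Finally $\binom Kj\le k^j(1+1/k)^K\le k^j\mathrm e^{2D}$ and $2(2\mathrm e^2)^D\le30^D$.
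\end{proof}

\subsection{Schedules}

One convex function cuts a coordinate into $k$ intervals. A second one is needed to fold these intervals on top of each other, so that the coordinate can be cut again. In between, two numbers have to be stored. The following game records these rules.

\begin{definition}[Schedules]
A \emph{schedule} for $\A$ starts with $c_0$ \emph{strands}, all of them \emph{ready}. In each layer $l=1,\dots,L$ it takes three steps.
\begin{enumerate}[leftmargin=*]
\item It \emph{opens} $j_l$ ready strands.
\item It \emph{closes} $f_l$ open strands, possibly ones just opened, and these become ready again. It is required that $j_l+f_l\le n_l$.
\item It discards any strands it likes. The remaining numbers $w_l$ of ready strands and $o_l$ of open strands must satisfy $w_l+2o_l\le c_l$.
\end{enumerate}
It must end with $w_L=c_L$. Its \emph{weight} is $\prod_l\binom{n_l}{j_l}k^{j_l}$. We write $\Psi_k(\A)$ for the largest weight of a schedule and $\nu(\A)$ for the largest number $j_1+\dots+j_L$ of openings.
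\end{definition}

Both quantities are computed by dynamic programming over the states $(l,w_l,o_l)$.

\begin{lemma}\label{lem:strands}
At most $\rho_l$ strands are present after layer $l\ge0$, and at most $\delta_l$ of them are opened later or survive to the end.
\end{lemma}

\begin{proof}
The first claim holds because no strands are created. For the second, fix $q\ge l$. Each such strand is either opened in one of the layers $l+1,\dots,q$ or still present after layer $q$. This accounts for at most $m_q-m_l+c_q$ strands.
\end{proof}

\section{Number of linear regions for deep networks}\label{sec:main}

\subsection{General observations}

We first check that linear regions and patterns lead to the same maximum.

\begin{proposition}[Regions and patterns]\label{prop:patterns}\
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Let $c_L=0$, and let $f$ be an affine function of the input and the values of the units. After a small change of the biases, which leaves the first feature of each unit as it is, the network realizes at least as many patterns as $f$ has linear regions.
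\item A standard network $\N$ with architecture $\A$ satisfies $N(\N)=Z_k(\A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In each linear region choose a point at which no slack of any pattern vanishes, except those that vanish identically. Assign to it the pattern that selects the maximal feature of least index in each unit. The set where the not identically zero slacks of this pattern are positive is open and convex, and $f$ is affine on it. So different points receive different patterns. Now subtract $(a-1)\epsilon_l$ from the bias of feature $a$ of each unit in layer $l$, with $0<\epsilon_1\ll\dots\ll\epsilon_L\ll1$. Then all slacks of the assigned patterns are positive at the chosen points.

(ii) Part (i) gives $N(\N)\le Z_k(\A)$. Conversely, take a network attaining $Z_k(\A)$ and write $B_l=V_lt_l+M_l(z_{l-1})$. After a perturbation, $V_l$ is invertible for $l<L$. Then $z_l=V_lt_l'$ with $t_l'=t_l+V_l^{-1}M_l(z_{l-1})$. The coordinates of $t'_l$ are maxout units with the same slacks as before, so we obtain a standard network realizing the same patterns. If $\alpha$ selects a feature that $\alpha'$ does not, the bias of this feature occurs in the output of $\alpha$, with a coefficient that is a nonzero polynomial in the weights, and it does not occur in the output of $\alpha'$. After a second perturbation distinct patterns therefore give distinct affine maps, and hence distinct linear regions.
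\end{proof}

Part (i) and its proof do not require the ranks to be equal. For comparison we recall the previous bounds.

\begin{proposition}[{\cite[Section~3.3]{MRZ}}]\label{prop:previous}
For a standard network and any $1\le d\le\min\{n_0,\frac{n_1}2,\dots,\frac{n_{L-1}}2\}$,
\[
\prod_{l=1}^{L-1}\Big(2\Big\lfloor\frac{n_l}{2d}\Big\rfloor(k-1)+1\Big)^d\ \sum_{j=0}^d\binom{n_L}j(k-1)^j\ \le\ N(\N)\ \le\ \prod_{l=1}^L\sum_{j=0}^{\rho_{l-1}}\binom{n_l}j(k-1)^j .
\]
\end{proposition}

The upper bound has degree $\mu$ in $k$. We will see that the true degree is $\nu$.

\subsection{Maxout networks of any widths}

\begin{proposition}[Lower bound]\label{prop:lower}
Every architecture satisfies $Z_k(\A)\ge k^{\nu(\A)}$ and $Z_k(\A)\ge16^{-\mu}\Psi_k(\A)$.
\end{proposition}

\begin{proof}
For $p\ge1$ put $K=2p(k-1)+1$ and
\[
T_p(y)=Ky+2K\sum_{s=1}^{K-1}(-1)^s\max\{0,y-s/K\}.
\]
This function maps each of $K$ consecutive subintervals of $(0,1)$ affinely onto $(0,1)$. The sum has $p(k-1)$ terms of each sign. Collecting terms of equal sign in groups of $k-1$ gives $T_p(y)=Ky+\sum_{r=1}^{2p}\pm g_r(y)$, where each $g_r$ is convex with $k$ pieces and so is a unit of rank $k$.

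Fix a schedule, and put $p_l=1+\lfloor(n_l-j_l-f_l)/(2j_l)\rfloor$ whenever $j_l\ge1$. Each strand carries a number $y$, initially one coordinate of the input. A ready strand stores $y$ in one coordinate of the state. When it is opened in layer $l$, we use $2p_l-1$ units to compute all but the last of the terms $g_r(y)$ of $T_{p_l}(y)$. While it is open, it stores $y$ and the partial sum of $T_{p_l}(y)$. When it is closed, one unit computes the last term, and $y$ is replaced by $T_{p_l}(y)$. Every layer has enough units and state coordinates for this. Unused units get distinct constant features, and unused coordinates are set to zero. The coordinates of $z_L$ are the numbers $y-\frac12$ of the surviving strands.

An opening in layer $l$, with its closing if there is one, cuts $(0,1)$ into at least $(2p_l-1)(k-1)+1\ge p_lk$ intervals with distinct patterns. If there is a closing, each interval is mapped onto $(0,1)$. Only the last opening of a discarded strand can lack a closing, and different strands depend on different inputs. So every choice of one interval for each opening gives its own realized pattern, and $Z_k(\A)\ge\prod_l(p_lk)^{j_l}$. This proves the first claim.

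For the second it suffices to show $\binom{n_l}{j_l}\le16^{\mu_l}p_l^{j_l}$ when $j_l\ge1$. If $n_l<4\rho_{l-1}$, then $2^{n_l}\le16^{\mu_l}$. Otherwise $j_l,f_l\le\rho_{l-1}\le n_l/4$, so $p_l\ge n_l/(4j_l)$ and $\binom{n_l}{j_l}\le(\mathrm e\,n_l/j_l)^{j_l}\le(4\mathrm e\,p_l)^{j_l}$, where $j_l\le\mu_l$.
\end{proof}

Our main result says that no network does much better than the best schedule.

\begin{theorem}[Tight bound for deep maxout networks]\label{thm:main}
There is an absolute constant $C$ such that for every architecture $\A$ and every rank $k\ge2$,
\[
16^{-\mu}\,\Psi_k(\A)\ \le\ Z_k(\A)\ \le\ C^{\mu}\,\Psi_k(\A).
\]
In particular, every standard network $\N$ with $m$ units and architecture $\A$ satisfies
\[
k^{\nu(\A)}\ \le\ N(\N)\ \le\ (2C)^m\,k^{\nu(\A)} .
\]
\end{theorem}

The proof gives $C=24\cdot120^4$, which we have not tried to improve. The upper bound is proved in Section~\ref{sec:upper} by induction on the depth, from three ingredients.
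\begin{description}[font=\normalfont,leftmargin=3mm]
\item[Lemma~\ref{lem:tight}:] each pattern has a distinguished vertex. If the later layers alone determine the state $z_q$ at this vertex, the count factors at layer $q$.
\item[Lemma~\ref{lem:block}:] for the remaining patterns, an initial block of layers can be counted in a single lifted polyhedron, together with the affine subspace that it hands to the later layers.
\item[Lemma~\ref{lem:greedy}:] a greedy schedule determines where the block should end, and it matches the count for that block.
\end{description}
The second display of the theorem follows from the first, Propositions~\ref{prop:patterns} and~\ref{prop:lower}, and $\Psi_k\le2^mk^\nu$.

Apart from parity, the exponent has a closed form.

\begin{proposition}[Formula for the exponent]\label{prop:closed}
Let $c_L=0$, put $\sigma_l=\min\{\rho_l,\delta_l\}$, and let
\[
\nu^*=\frac12\Big(\sigma_0+\sum_{l=1}^L\min\{n_l,\ \sigma_{l-1}+\sigma_l\}\Big).
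\]
Then $\nu^*-L/2\le\nu\le\nu^*$. If all $n_l$ and $c_l$ are even, then $\nu=\nu^*$.
\end{proposition}

\begin{proof}
In a given schedule, discard each strand right after its last opening, or at the start if it is never opened. Then $w_l\le\sigma_l$ for all $l\ge0$ by Lemma~\ref{lem:strands}. The inequalities $w_l\le w_{l-1}+n_l-2j_l$ and $j_l\le w_{l-1}$ give
\[
2j_l\le w_{l-1}-w_l+\min\{n_l,\ w_{l-1}+w_l\},
\]
and summing over $l$ shows $\nu\le\nu^*$.

Conversely, $\sigma_{l-1}=\min\{\rho_{l-1},\delta_l+n_l\}$ and $\sigma_l=\min\{\rho_{l-1},\delta_l\}$, so $b_l=\sigma_{l-1}-\sigma_l$ lies between $0$ and $n_l$. Keep $\sigma_l$ ready strands after layer $l$. In layer $l$, open and discard $b_l$ strands, and open and close $\min\{\sigma_l,\lfloor(n_l-b_l)/2\rfloor\}$ others. Then $j_l=\lfloor\frac12(b_l+\min\{n_l,\sigma_{l-1}+\sigma_l\})\rfloor$. Rounding loses at most $\frac12$ per layer, and nothing in the even case.
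\end{proof}

\begin{example}\label{ex}
Items 1 to 4 concern standard networks.
\begin{enumerate}[leftmargin=*]
\item If $n_l\ge2n_0$ for all $l$, then $\Psi_k=\prod_l\binom{n_l}{n_0}k^{n_0}$, and we recover the order $\prod_l(n_lk)^{n_0}$ found in \cite{MRZ} for fixed $n_0$ and $L$.
\item Suppose that all widths are at least $n_0$. To reach $\nu=\mu=n_0L$, a schedule must open all strands in every layer, and so close them all in every layer but the last. Thus the product bound has the right degree in $k$ if and only if $n_l\ge2n_0$ for all $l<L$. Already for $n_0=n_1=n_2=2$ the maximum is $\Theta(k^3)$, while the product bound is $k^4$.
\item For $L\ge2$ layers of even width $n$, the proof of Proposition~\ref{prop:closed} gives
\[
\nu=\begin{cases}n_0L&\text{if }n_0\le n/2,\\ n_0+n(L-1)/2&\text{if }n/2\le n_0\le n,\\ n+nL/2&\text{if }n_0\ge2n,\end{cases}
\]
whereas $\mu=\min\{n_0,n\}L$. Inputs beyond half the width do not increase the contribution of an additional layer.
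\item Parity matters. For $n_0=2$, width $3$ and odd $L$, carrying an open strand through every other layer gives $\nu=\nu^*=2+3(L-1)/2$. For $n_0=3$ and three layers of width $3$ we have $\nu^*=6$ but $\nu=5$.
\item For the dense architecture the only constraint is that the openings exceed the closings by at most $c_0$. So over all acyclic networks with $n_0$ inputs and $m\ge n_0$ units, the maximum number of activation regions has order $k^{\lfloor(m+n_0)/2\rfloor}$.
\end{enumerate}
\end{example}

\subsection{Small ranks and ReLU networks}

For small $k$ the constant $C$ hides the improvement over the product bound. The next two theorems have explicit constants.

\begin{theorem}[Arbitrary connections and ranks]\label{thm:dense}
Consider an acyclic network with $n_0$ inputs and $m$ units of ranks $k_1,\dots,k_m$. Put $K=\sum_ik_i$ and $E_j=\sum_{S\subseteq[m],\,|S|=j}\prod_{i\in S}(k_i-1)$. Then the number of linear regions is at most
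\[
\binom{K+n_0+1}{n_0}\sum_{j=0}^mE_{\min\{j,\,m-j\}} .
\]
If all ranks equal $k$, this is at most $\binom{mk+n_0+1}{n_0}\big(2\sqrt{k-1}\big)^m$.
\end{theorem}

\begin{corollary}[Growth per unit]\label{cor:rate}
Fix an even $n$ and $n_0\ge n/2$, and let $\N_L$ be the standard network with $L$ layers of width $n$. Then
\[
\sqrt{2k-1}\ \le\ \liminf_{L\to\infty}N(\N_L)^{1/(nL)}\ \le\ \limsup_{L\to\infty}N(\N_L)^{1/(nL)}\ \le\ 2\sqrt{k-1}.
\]
\end{corollary}

\begin{proof}
The binomial coefficient in Theorem~\ref{thm:dense} is polynomial in $L$. For the lower bound, which is also that of Proposition~\ref{prop:previous}, open and close $n/2$ strands in each layer and note that $T_1$ has $2k-1$ pieces.
\end{proof}

For $n_0\ge n$ the product bound gives $k$ in place of $2\sqrt{k-1}$, which is larger for every $k\ge3$. For $k=2$ the two agree, but ReLU networks obey a further constraint.

\begin{theorem}[ReLU networks]\label{thm:relu}
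A standard ReLU network with any number of inputs and an even number $L$ of layers of width $n$ has at most
\[
\big(\tfrac{10}3\big)^{L/2}\big(\sqrt5+\tfrac53\big)^{nL/2}\ <\ \big(\tfrac{10}3\big)^{L/2}\,1.976^{\,nL}
\]
linear regions.
\end{theorem}

\section{Region counting by regions of sub-networks}\label{sec:upper}

For $1\le q\le L$ write $\A_{\le q}=(c_0;n_1,c_1;\dots;n_q,c_q)$ and $\A_{>q}=(c_q;n_{q+1},c_{q+1};\dots;n_L,c_L)$, and split patterns as $\alpha=(\alpha_{\le q},\alpha_{>q})$. An architecture without layers has $Z_k=\Psi_k=1$ and $\mu=0$. If $\alpha$ is realized, then $\alpha_{>q}$ is realized by the layers after $q$, viewed as a network with input $z_q$.

\subsection{Witnesses and tight layers}

Let $c_0\ge1$ and fix a network attaining $Z_k(\A)$. Choose a simplex $\Sigma\subset\RR^{c_0}$ whose interior contains a realizing point of every realized pattern. The \emph{constraints} of a pattern $\alpha$ are the following affine functions of $x$:
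\begin{itemize}[leftmargin=*]
\item at level $0$, the $c_0+1$ functions that define the facets of $\Sigma$;
\item at level $l\in[L]$, the slacks of $\alpha$ in layer $l$;
\item at level $L+1$, the coordinates of $z^\alpha_L$.
\end{itemize}
Their constant terms can be varied independently, by moving the facets of $\Sigma$, the biases of the features not selected by $\alpha$, and the bias of $B_L$. Their gradients do not depend on the biases. After a small perturbation we may therefore assume:
\begin{equation}\label{eq:generic}
\text{for each pattern, constraints with a common zero have linearly independent gradients.}
\end{equation}

For a realized pattern $\alpha$, let $R_\alpha$ be the polytope of all $x\in\Sigma$ at which the slacks are nonnegative and $z^\alpha_L=0$. The \emph{witness} $x_\alpha$ is the point of $R_\alpha$ at which the concatenated vector $(z^\alpha_{L-1},z^\alpha_{L-2},\dots,z^\alpha_0)$ is lexicographically smallest. It is unique because $z_0^\alpha=x$, and it is a vertex of $R_\alpha$. Call a constraint \emph{active} if it vanishes at $x_\alpha$. By \eqref{eq:generic}, the active constraints form a coordinate system on $\RR^{c_0}$.

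Let $F_l$ be the common zero set of the active constraints of level at most $l$, and let $r_l=\dim F_l$. The active constraints of higher level form a coordinate system on $F_l$, and they are affine functions of $z_l^\alpha$. Hence $z^\alpha_l$ is injective on $F_l$, and
\begin{equation}\label{eq:type}
c_L=r_L\le r_{L-1}\le\dots\le r_0,\qquad r_l\le c_l .
\end{equation}
We call $\alpha$ \emph{tight at} $q$ if $0<q<L$ and $r_q=c_q$. We call it \emph{loose} if it is tight at no $q$.

\begin{lemma}\label{lem:tight}
If some pattern is tight at $q$, then $c_q=\rho_q$, and at most $Z_k(\A_{\le q})\,Z_k(\A_{>q})$ patterns are tight at $q$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:type}. Let $\alpha$ be tight at $q$, so that $z^\alpha_q\colon F_q\to\RR^{c_q}$ is bijective. Let $Q\subseteq\RR^{c_q}$ be the polyhedron of states $z_q$ at which the slacks of $\alpha_{>q}$ are nonnegative and $z_L=0$. Put $y=z_q^\alpha(x_\alpha)\in Q$.

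Every point of $Q$ near $y$ is the image of a point of $F_q$ near $x_\alpha$, and that point lies in $R_\alpha$. Thus $y$ is a local lexicographic minimizer on $Q$ of $(z_{L-1},\dots,z_q)$, computed with the pattern $\alpha_{>q}$. By convexity it is the global minimizer, which is unique. So $y$ depends only on $\alpha_{>q}$, for which there are at most $Z_k(\A_{>q})$ choices.

The active constraints of level at most $q$ and the coordinates of $z^\alpha_q-y$ together form a coordinate system on $\RR^{c_0}$. We can therefore move from $x_\alpha$ to a point with $z^\alpha_q=y$ at which all slacks of the first $q$ layers are positive. Hence $\alpha_{\le q}$ is realized by the first $q$ layers with last state $z_q-y$. Given $y$, this leaves at most $Z_k(\A_{\le q})$ choices.
\end{proof}

\subsection{Loose patterns}

For $0\le l<L$ put
\[
u_l=\min\{c_0,\ c_1-1,\dots,c_l-1\}\le\rho_l .
\]
By \eqref{eq:type}, a loose pattern satisfies $c_L\le r_l\le u_l$ for all $l<L$. In this subsection we assume that a loose pattern exists, so that $u_{L-1}\ge c_L$. For $q\in[L]$ define
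\[
\kappa_q=\min\{n_q,u_{q-1}\},\qquad D_q=c_0+m_{q-1}+\kappa_q .
\]
Let $\A'_q$ be $\A_{>q}$ with the input dimension $c_q$ replaced by $u_q$; for $q=L$ it has no layers.

\begin{lemma}\label{lem:block}
For every $q\in[L]$, the number of loose patterns is at most
\[
120^{D_q}\binom{n_q}{\kappa_q}\,k^{\lfloor D_q/2\rfloor}\,Z_k(\A'_q).
\]
\end{lemma}

\begin{proof}
We first count the pairs $(\alpha_{\le q},F_q)$ that arise from loose patterns. The points of $F_q\cap\Sigma$ at which the slacks of the first $q$ layers are nonnegative form a polytope containing $x_\alpha$. Let $v$ be one of its vertices. By \eqref{eq:generic}, exactly $c_0$ constraints of level at most $q$ vanish at $v$. They include the $c_0-r_{q-1}$ constraints defining $F_{q-1}$, so at most $r_{q-1}\le u_{q-1}$ of them have level $q$. Choose a set $I$ of exactly $\kappa_q$ units of layer $q$ that contains all units of this layer with a slack vanishing at $v$.

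Let $P_I\subseteq\RR^{D_q}$ be the lifted polyhedron of the first $q-1$ layers and the units in $I$, intersected with $\{x\in\Sigma\}$. It is defined by at most $D_qk+1$ inequalities. The lift of $v$ is a vertex of $P_I$: the equalities for the selected features determine $t$ from $x$, and the $c_0$ vanishing constraints then force $x=v$. By Lemma~\ref{lem:faces}, there are at most $\binom{n_q}{\kappa_q}30^{D_q}k^{\lfloor D_q/2\rfloor}$ possible points $v$.

Now fix $v$. The pattern $\alpha_{\le q}$ selects a maximal feature of each unit at $v$. A unit with $b+1\le2^b$ maximal features contributes $b$ vanishing slacks, so there are at most $2^{c_0}$ choices for $\alpha_{\le q}$. The space $F_q$ is then given by a subset of the $c_0$ vanishing constraints, for which there are again at most $2^{c_0}$ choices. As $c_0\le D_q$, the number of pairs is at most $120^{D_q}\binom{n_q}{\kappa_q}k^{\lfloor D_q/2\rfloor}$.

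For $q=L$ we are done. For $q<L$ fix a pair, and compose the layers after $q$ with the restriction of $z^\alpha_q$ to $F_q$. This network depends only on the pair and has $r_q\le u_q$ inputs. It realizes $\alpha_{>q}$, because the active constraints of level greater than $q$ are coordinates on $F_q$. After adding inputs that it ignores, it has architecture $\A'_q$. So there are at most $Z_k(\A'_q)$ choices for $\alpha_{>q}$.
\end{proof}

The next lemma is purely combinatorial. It shows that some schedule matches either the bound of Lemma~\ref{lem:block} for a suitable $q$, or the bound obtained by lifting the whole network.

\begin{lemma}\label{lem:greedy}
Suppose that $\delta_0=c_0\ge1$ and $u_{L-1}\ge c_L$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The number $D=c_0+m-c_L$ satisfies $D\le4\mu$ and $k^{\lfloor D/2\rfloor}\le\Psi_k(\A)$.
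\item For some $q\in[L]$ we have $D_q\le4(\mu_1+\dots+\mu_q)$ and
\[
\binom{n_q}{\kappa_q}k^{\lfloor D_q/2\rfloor}\,\Psi_k(\A'_q)\le4^{\mu_q}\,\Psi_k(\A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_l=\min\{u_l,\delta_l\}$ for $l<L$ and $s_L=c_L$. Since $u_{l-1}\le c_{l-1}$, we have
\begin{equation}\label{eq:s}
s_{l-1}=\min\{u_{l-1},\ \delta_l+n_l\}\qquad(1\le l\le L).
\end{equation}
It follows that $c_0=s_0\ge s_1\ge\dots\ge s_L$ and $\kappa_l\le s_{l-1}$.

We build a schedule layer by layer, maintaining for $l<L$ the invariants
\begin{equation}\label{eq:inv}
2(j_1+\dots+j_l)=c_0+m_l-w_l,\qquad w_l\le\delta_l,\qquad (w_l,o_l)\in\{(s_l-1,1),\ (s_l,0),\ (s_l+1,0)\}.
\end{equation}
They hold for $l=0$, and they imply that at least $s_l$ strands are present. Call the next layer $l$ \emph{wide} if $n_l\ge w_{l-1}+s_l$, and \emph{narrow} otherwise. A narrow layer has $n_l<2\rho_{l-1}$ and thus $n_l\le2\mu_l$.

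\smallskip
\emph{A narrow layer $l<L$.} Let $s'\in\{s_l-1,s_l\}$ have the parity of $w_{l-1}+n_l$, and set
\[
w_l=\max\{s',\ w_{l-1}-n_l\},\qquad j_l=\tfrac12(w_{l-1}+n_l-w_l),\qquad f_l=n_l-j_l .
\]
Narrowness gives $n_l-w_{l-1}\le s_l-1\le w_l$. Moreover $s'\le s_{l-1}\le w_{l-1}+1$. Hence $|w_{l-1}-n_l|\le w_l\le w_{l-1}+n_l$, which means that $0\le j_l\le\min\{n_l,w_{l-1}\}$. Opening $j_l$ strands and closing $f_l$ leaves $w_l$ of them ready. There are enough open strands to close, since the total number of strands is at least $\max\{s_{l-1},w_{l-1}\}\ge\max\{s_l,w_l\}$. For the same reason an open strand is left over if $w_l=s_l-1$. In that case we keep one, and we discard all other open strands.

The first invariant holds by the choice of $j_l$. We have $w_{l-1}-n_l\le\delta_{l-1}-n_l\le\delta_l$, which gives the second. We also have $w_{l-1}-n_l\le s_{l-1}+1-n_l\le u_{l-1}$. Since $\delta_l\le c_l$, it follows that
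\[
w_{l-1}-n_l\le\min\{\delta_l,\ c_l,\ u_{l-1}\}\le s_l+1,
\]
which gives the third. Finally $w_l+2o_l\le s_l+1\le c_l$, so the step is legal.

\smallskip
\emph{All layers are narrow.} In the last layer set $j_L=\lfloor\frac12(w_{L-1}+n_L-c_L)\rfloor$. Then $j_L\ge0$ because $w_{L-1}\ge c_L-1$. Also $j_L\le n_L$ because $w_{L-1}\le\delta_{L-1}\le c_L+n_L$, and $j_L\le w_{L-1}$ by narrowness. At least $c_L$ strands are present. To have $c_L$ of them ready we need $\max\{0,c_L-w_{L-1}+j_L\}\le n_L-j_L$ closings, so the schedule can be completed. By \eqref{eq:inv} it has $\lfloor D/2\rfloor$ openings. Since $c_0=\delta_0\le c_L+m$, we get $D\le2m\le4\mu$. Thus (a) holds.

\smallskip
\emph{The first wide layer is $q$.} In this layer we open all $w_{q-1}$ ready strands, close $s_q$ strands, and discard the rest. By \eqref{eq:inv}, the total number of openings is now $J=\frac12(c_0+m_{q-1}+w_{q-1})$. As $\kappa_q\le s_{q-1}\le w_{q-1}+1$, we have $\lfloor D_q/2\rfloor\le J$. The first invariant also gives $c_0\le m_{q-1}+w_{q-1}$. Both $w_{q-1}$ and $\kappa_q$ are at most $\mu_q$, so
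\[
D_q\le2m_{q-1}+2\mu_q\le4(\mu_1+\dots+\mu_q).
\]

If $n_q<2\rho_{q-1}$, then $\binom{n_q}{\kappa_q}\le2^{n_q}\le4^{\mu_q}$. If $n_q\ge2\rho_{q-1}$ and an open strand was carried into layer $q$, we postpone its last opening to layer $q$. This is legal, since layer $q$ has enough units to open and close all strands, and it does not change $J$. For $n_q\ge2\rho_{q-1}$ we may thus assume $\kappa_q\le s_{q-1}\le j_q\le n_q/2$, and then $\binom{n_q}{\kappa_q}\le\binom{n_q}{j_q}$. In both cases the first $q$ layers have weight at least $4^{-\mu_q}\binom{n_q}{\kappa_q}k^{\lfloor D_q/2\rfloor}$.

For $q=L$ the schedule is complete. For $q<L$ take a schedule of maximum weight for $\A'_q$. By Lemma~\ref{lem:strands} and \eqref{eq:s}, at most $\min\{u_q,\delta_{q+1}+n_{q+1}\}=s_q$ of its strands are ever opened or survive to the end. We delete the others and append it to our schedule. This proves (b).
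\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. Put $C_1=4\cdot120^4$, and define a nondecreasing sequence by $\gamma_0=1$ and $\gamma_L=\gamma_{L-1}+\sum_{q=1}^{L-1}\gamma_q\gamma_{L-q}$. We show by induction on $L$ that
\begin{equation}\label{eq:ind}
Z_k(\A)\le\gamma_L\,C_1^{\mu}\,\Psi_k(\A).
\end{equation}
If $L=0$ or $c_0=0$, then $Z_k(\A)=\Psi_k(\A)=1$. So let $L\ge1$ and $c_0\ge1$.

Suppose first that $\delta_0<c_0$, and let $q$ be least with $c_q+m_q<c_0$. The first $q$ layers have $k^{m_q}$ patterns, so $Z_k(\A)\le k^{m_q}Z_k(\A_{>q})$. Consider the schedule that, in each layer $l\le q$, opens and discards $n_l$ strands and keeps $c_q+m_q-m_l$ ready. It is legal, because $c_l+m_l\ge c_0>c_q+m_q$ for $l<q$. Hence $\Psi_k(\A)\ge k^{m_q}\Psi_k(\A_{>q})$. The same inequality shows $c_q=\rho_q$, so $\mu(\A_{>q})\le\mu$, and \eqref{eq:ind} follows by induction.

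Now suppose that $\delta_0=c_0$. If some pattern is tight at $q$, then $c_q=\rho_q$, so $\A_{\le q}$ is an architecture and $\mu=\mu(\A_{\le q})+\mu(\A_{>q})$. Concatenating schedules gives $\Psi_k(\A)\ge\Psi_k(\A_{\le q})\Psi_k(\A_{>q})$. By Lemma~\ref{lem:tight} and induction, at most $\gamma_q\gamma_{L-q}C_1^\mu\Psi_k(\A)$ patterns are tight at $q$.

If there are loose patterns, apply Lemma~\ref{lem:greedy}. In case (a) we use the lifted polyhedron of the whole network. As some pattern is realized, $z_L$ is onto as a function of $(x,t)$. So $P\cap\{z_L=0\}$ is defined by $mk\le Dk$ inequalities in an affine space of dimension $D$. By Lemma~\ref{lem:faces}, the number of all realized patterns is at most $30^{4\mu}k^{\lfloor D/2\rfloor}\le C_1^\mu\Psi_k(\A)$. In case (b) put $\mu'=\mu_1+\dots+\mu_q$. Then $\mu(\A'_q)\le\mu-\mu'$, because $u_q\le\rho_q$ for $q<L$. By Lemma~\ref{lem:block} and induction, the number of loose patterns is at most
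\[
120^{4\mu'}\binom{n_q}{\kappa_q}k^{\lfloor D_q/2\rfloor}\,\gamma_{L-q}\,C_1^{\mu-\mu'}\,\Psi_k(\A'_q)\ \le\ \gamma_{L-1}\,C_1^\mu\,\Psi_k(\A).
\]
Adding the tight and the loose patterns proves \eqref{eq:ind}.

The sums $S_L=\sum_{q=1}^L\gamma_q6^{-q}$ satisfy $S_L\le(1+S_{L-1})/6+S_{L-1}^2$, so $S_L\le\frac13$ by induction, and $\gamma_L\le6^L$. For $c_0\ge1$ we have $\mu\ge L$. Thus the theorem holds with $C=6C_1$.
\end{proof}

\section{Face counting \`a la Stanley}\label{sec:stanley}

Lemma~\ref{lem:faces} ignores the fact that a pattern uses exactly one inequality of each unit. We now take this into account, following Kalai's method for subcomplexes of polytope boundaries \cite{Kalai}. For Stanley--Reisner rings see \cite{StanleyBook}.

\begin{lemma}\label{lem:color}
Let $Q$ be a simple $m$-dimensional polytope. Suppose that some of its facets are colored, with at most $k_i$ facets of color $i$ for each $i\in[m]$. Then at most $\sum_{j=0}^mE_{\min\{j,m-j\}}$ vertices lie on facets of all $m$ colors.
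\end{lemma}

\begin{proof}
Let $\Delta$ be the boundary complex of the polar of $Q$, and let $\Gamma\subseteq\Delta$ be generated by the facets of $\Delta$ that have all $m$ colors. We may assume that there is such a facet. Then $\Gamma$ is also a subcomplex of the join $J$ of $m$ sets of $k_1,\dots,k_m$ isolated points. View the three real Stanley--Reisner rings as quotients of one polynomial ring. Choose generic linear forms $\theta_1,\dots,\theta_m,\omega$, and write $H(X)=\RR[X]/(\theta_1,\dots,\theta_m)$. We use three known facts.
\begin{enumerate}[leftmargin=*]
\item The ring $\RR[\Gamma]$ is a finitely generated graded module over $\RR[\theta_1,\dots,\theta_m]$ whose rank is the number of facets of $\Gamma$. So this number is at most $\dim H(\Gamma)$.
\item The complex $J$ is Cohen--Macaulay with $h$-polynomial $\prod_i(1+(k_i-1)y)$. So $\dim H(J)_j=E_j$.
\item By the hard Lefschetz theorem for simplicial polytopes \cite{Stanley80}, multiplication by $\omega^{m-2j}$ maps $H(\Delta)_j$ onto $H(\Delta)_{m-j}$ for $j\le m/2$.
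\end{enumerate}
Since $H(\Gamma)$ is a quotient of $H(J)$, we get $\dim H(\Gamma)_j\le E_j$ for all $j$. Since it is a quotient of $H(\Delta)$, we get $\dim H(\Gamma)_{m-j}\le\dim H(\Gamma)_j$ for $j\le m/2$. Summing over the degrees proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Proposition~\ref{prop:patterns}(i) it suffices to count realized patterns. Choose a simplex $\Sigma\subset\RR^{n_0}$ whose interior contains a realizing point of each. After perturbing the biases and $\Sigma$, the polyhedron $P\cap\{x\in\Sigma\}$ is simple. It is defined by $K+n_0+1$ inequalities. The $m$ inequalities selected by a realized pattern $\alpha$ cut out a bounded face $G_\alpha$. Intersect the polyhedron with a generic simplex that contains all $G_\alpha$ in its interior. The result is a simple polytope of dimension $n_0+m$.

A vertex of $G_\alpha$ lies on the $m$ selected facets and on $n_0$ others, for which there are at most $\binom{K+n_0+1}{n_0}$ choices. These other facets intersect in a simple $m$-dimensional polytope $Q$. Give a facet of $Q$ the color $i$ if it comes from an inequality of unit $i$. Our vertex lies on facets of $Q$ of all $m$ colors, and these facets determine $\alpha$. Now apply Lemma~\ref{lem:color}. For equal ranks, use $E_{\min\{j,m-j\}}\le\binom mj(k-1)^{m/2}$.
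\end{proof}

\section{Face counting \`a la McMullen}\label{sec:relu}

The outputs of a ReLU layer lie in the nonnegative orthant, and the pattern of the layer is the face of the orthant that contains them. This lets us count two layers at once, whatever their input.

\begin{proof}[Proof of Theorem~\ref{thm:relu}]
By Proposition~\ref{prop:patterns}(i) it suffices to count realized patterns, and we may take the biases generic. Group the layers into consecutive pairs. We show that each pair has at most $\frac{10}3(\sqrt5+\frac53)^n$ patterns.

Let $t\in\RR^n_{\ge0}$ be the output of the first layer of a pair, and let $Wt+b$ be the vector of nonzero features of the second. A pattern of the pair is determined by the support $S$ of $t$ and a sign vector, without zeros, of $Wt+b$ on the convex set $O_S=\{t\ge0\colon\operatorname{supp}t=S\}$.

On any convex set, the number of such sign vectors is at most the number of subsets $I\subseteq[n]$ for which $(Wt+b)_I=0$ has a solution in the set. This follows by induction on the number of functions: if two sign vectors differ only in the last entry, their common part also occurs on the zero set of the last function. Summing over $S$, the number of patterns of the pair is at most $\sum_I\phi(Q_I)$, where
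\[
Q_I=\{t\in\RR^n_{\ge0}\colon(Wt+b)_I=0\}
\]
and $\phi$ counts nonempty faces.

Let $|I|=j$ and $D=n-j$. As $b$ is generic, $Q_I$ is empty or simple of dimension $D$. Adding an inequality $\sum_it_i\le R$ with large $R$ loses no faces and gives a simple polytope with at most $n+1$ facets. Such a polytope has $\sum_ih_i2^i$ nonempty faces, where $h_0,\dots,h_D$ is its $h$-vector. The Dehn--Sommerville equations and McMullen's inequalities \cite{McM}, \cite[Sections~8.3 and~8.4]{Zie} state that $h_i=h_{D-i}\le\binom{j+i}i$. Therefore
\[
\phi(Q_I)\le2\sum_{i\le D/2}\binom{j+i}i2^{D-i}\le2\sum_{i\ge0}\binom{j+i}i2^{D-i}\Big(\frac54\Big)^{D/2-i}=\frac{10}3\,5^{D/2}\Big(\frac53\Big)^j,
\]
where we used $\sum_i\binom{j+i}iy^i=(1-y)^{-j-1}$ with $y=\frac25$. Summing over $I$ gives $\frac{10}3(\sqrt5+\frac53)^n$.
\end{proof}

\section{Discussion and outlook}\label{sec:outlook}

We have found the order of the maximum number of regions of deep maxout networks of all widths. The extremal behaviour is attained by networks that treat the input coordinates separately and use the remaining capacity of each layer to carry them along. Folding a coordinate so that it can be reused takes two convex units, and Theorem~\ref{thm:main} shows that no interaction between coordinates avoids this cost. Several questions remain.
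\begin{itemize}[leftmargin=*]
\item Theorem~\ref{thm:main} is not an exact formula, and its constant is far from optimal. The leading coefficient of $k^\nu$ is unknown in general.
\item Corollary~\ref{cor:rate} determines the growth per unit up to a factor less than $\sqrt2$. Closing this gap seems to require knowing how close to sharp Lemma~\ref{lem:color} is.
\item For ReLU networks of large constant width, the growth per unit lies between $4^{1/3}\approx1.587$, by \cite{STR}, and $1.976$. We do not know its value.
\item Theorem~\ref{thm:dense} applies to unequal ranks, sparse connections and shared weights. Matching bounds for such networks, in particular for convolutional ones, would need a finer notion of schedule.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AZ} N.~Amenta and G.~M. Ziegler. Deformed products and maximal shadows of polytopes. In \emph{Advances in Discrete and Computational Geometry}, Contemp. Math. 223, pages 57--90. AMS, 1999.

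\bibitem{ICNN} B.~Amos, L.~Xu, and J.~Z. Kolter. Input convex neural networks. In \emph{ICML}, 2017.

\bibitem{ABMM} R.~Arora, A.~Basu, P.~Mianjy, and A.~Mukherjee. Understanding deep neural networks with rectified linear units. In \emph{ICLR}, 2018.

\bibitem{BCLS} A.~Balakin, S.~Cox, G.~Loho, and B.~Sturmfels. Maxout polytopes. arXiv:2509.21286, 2025.

\bibitem{maxout} I.~Goodfellow, D.~Warde-Farley, M.~Mirza, A.~Courville, and Y.~Bengio. Maxout networks. In \emph{ICML}, 2013.

\bibitem{GEU} A.~Goujon, A.~Etemadi, and M.~Unser. On the number of regions of piecewise linear neural networks. \emph{J. Comput. Appl. Math.}, 441:115667, 2024.

\bibitem{HR} B.~Hanin and D.~Rolnick. Deep ReLU networks have surprisingly few activation patterns. In \emph{NeurIPS}, 2019.

\bibitem{HL} C.~Hertrich and G.~Loho. Neural networks and (virtual) extended formulations. arXiv:2411.03006, 2024.

\bibitem{Hinz} P.~Hinz. Using activation histograms to bound the number of affine regions in ReLU feed-forward neural networks. arXiv:2103.17174, 2021.

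\bibitem{HvdG} P.~Hinz and S.~van de Geer. A framework for the construction of upper bounds on the number of affine linear regions of ReLU feed-forward neural networks. arXiv:1806.01918, 2018.

\bibitem{Hol} J.~Holstermann. On the expressive power of neural networks. arXiv:2306.00145, 2023.

\bibitem{survey} J.~Huchette, G.~Mu\~noz, T.~Serra, and C.~Tsay. When deep learning meets polyhedral theory: A survey. arXiv:2305.00241, 2023.

\bibitem{Kalai} G.~Kalai. The diameter of graphs of convex polytopes and $f$-vector theory. In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, pages 387--411. AMS, 1991.

\bibitem{McM} P.~McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.

\bibitem{Notes} G.~Mont\'ufar. Notes on the number of linear regions of deep neural networks. In \emph{SampTA}, 2017.

\bibitem{MPCB} G.~Mont\'ufar, R.~Pascanu, K.~Cho, and Y.~Bengio. On the number of linear regions of deep neural networks. In \emph{NeurIPS}, 2014.

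\bibitem{MRZ} G.~Mont\'ufar, Y.~Ren, and L.~Zhang. Sharp bounds for the number of regions of maxout networks and vertices of Minkowski sums. \emph{SIAM J. Appl. Algebra Geom.}, 6(4):618--649, 2022. arXiv:2104.08135.

\bibitem{PMB} R.~Pascanu, G.~Mont\'ufar, and Y.~Bengio. On the number of response regions of deep feed forward networks with piece-wise linear activations. arXiv:1312.6098, 2013.

\bibitem{Raghu} M.~Raghu, B.~Poole, J.~Kleinberg, S.~Ganguli, and J.~Sohl-Dickstein. On the expressive power of deep neural networks. In \emph{ICML}, 2017.

\bibitem{Seidel} R.~Seidel. The upper bound theorem for polytopes: an easy proof of its asymptotic version. \emph{Comput. Geom.}, 5:115--116, 1995.

\bibitem{STR} T.~Serra, C.~Tjandraatmadja, and S.~Ramalingam. Bounding and counting linear regions of deep neural networks. In \emph{ICML}, 2018.

\bibitem{Stanley80} R.~P. Stanley. The number of faces of a simplicial convex polytope. \emph{Adv. Math.}, 35:236--238, 1980.

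\bibitem{StanleyBook} R.~P. Stanley. \emph{Combinatorics and Commutative Algebra}. Birkh\"auser, second edition, 1996.

\bibitem{SuLiu} Y.~Su and Y.~Liu. Tight asymptotic bounds on the maximum number of linear regions of piecewise-linear Kolmogorov--Arnold networks. arXiv:2611.07973, 2026.

\bibitem{Tel} M.~Telgarsky. Benefits of depth in neural networks. In \emph{COLT}, 2016.

\bibitem{TM} H.~Tseran and G.~Mont\'ufar. On the expected complexity of maxout networks. In \emph{NeurIPS}, 2021.

\bibitem{Zie} G.~M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
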